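\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\noise}{\boldsymbol{\eta}}

\title{A short proof that noisy linear functions can be tested for sparsity}
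\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose we see samples $(x,\,w\cdot x+\mathrm{noise})$, where $w\in\R^n$ is
unknown, the coordinates of $x$ are i.i.d.\ and not Gaussian, and the noise has
a known distribution. Chen, De and Servedio proved that the distance from $w$ to
the nearest $k$-sparse vector can be estimated from a number of samples that
does not depend on $n$. For bounded coordinates their sample bound is a tower of
height $O(k)$.

We give a short proof of this theorem, including its quantitative parts. We keep
the reduction to power sums of $w$ and replace each of the three technical steps
that follow it. Cumulants are estimated by a single unbiased statistic. The
coordinate-by-coordinate recovery of $w$ gives way to one application of
Descartes' rule of signs. The finitary Marcinkiewicz theorem, originally proved
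through the zeros of entire functions, follows in a stronger form from a
classical inequality for real polynomials. The new proof lowers the tower to a
double exponential, and a brief additional argument lowers it to
$\exp(\poly(k))$.
\end{abstract}

\section{Introduction}

This paper revisits a theorem in sample-based property testing. Here is a
concrete instance of the question it answers. An unknown unit vector $w\in\R^n$
labels uniformly random points $\bx\in\{-1,1\}^n$ by $\by=w\cdot\bx+\noise$,
where $\noise$ is Gaussian noise. If $w$ has only $k$ nonzero coordinates, then
the number of samples needed to find them grows like $\log n$. Is it any easier
to decide whether $w$ is close to such a vector?

Chen, De and Servedio \cite{CDS20} showed that it is: the decision can be made
from a number of samples independent of $n$. They proved this for every
non-Gaussian coordinate distribution with finite moments. The idea behind their
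algorithm is simple, but its analysis is long and calls on a good deal of complex
analysis. Our purpose is to give a short and elementary analysis.

\subsection{The problem}

Fix real random variables $\bX$ and $\noise$, both known to the algorithm. A
sample is a pair $(\bx,\by)$, where $\bx\sim\bX^n$, the label is
$\by=w\cdot\bx+\noise$, and the noise is independent of $\bx$. The unknown vector
$w$ satisfies $1/C\le\|w\|_2\le C$ for a given $C\ge1$. A vector is
\emph{$k$-sparse} if at most $k$ of its coordinates are nonzero, and we put
\[
\dist(w,k\text{-sparse})
=\min_{w'\ k\text{-sparse}}\frac{\|w-w'\|_2}{\|w\|_2}.
\]
Given $0\le c<s\le1$, a \emph{tolerant tester} must accept if this distance is at
most $c$ and reject if it is at least $s$, in each case with probability at least
$9/10$. Ordinary $\eps$-testing is the case $c=0$, $s=\eps$.

\subsection{Results}

We first state the theorem of \cite{CDS20} qualitatively.
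Theorem~\ref{thm:detailed} gives the explicit version.

\begin{theorem}[Main result, qualitative form]\label{thm:main}
Let $\bX$ be non-Gaussian with variance $1$, and let $\bX$ and $\noise$ have
finite moments of all orders. For all $k,C\ge1$ and $0\le c<s\le1$ there is a
tolerant tester for $k$-sparsity whose sample complexity depends only on
$k,C,c,s,\bX$ and $\noise$. Likewise, $\dist(w,k\text{-sparse})$ can be estimated
to within $\pm\eps$, with probability $9/10$, from a number of samples that
depends only on $k,C,\eps,\bX$ and $\noise$.
\end{theorem}

\begin{remark}[Explicit bounds]
The explicit bound of \cite{CDS20} is stated in terms of $k$ nonzero cumulants of
$\bX$, each of order exponentially larger than the one before. We show that
\emph{any} $k$ nonzero even cumulants beyond a polynomial threshold will do. For
bounded $\bX$, the highest order needed drops from a tower of height $O(k)$ to an
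exponential in $k$ (Theorem~\ref{thm:detailed}), and with a little more work to a
polynomial in $k$ (Theorem~\ref{thm:efficient}).
\end{remark}

Sections~\ref{sec:prelim}--\ref{sec:gap} contain the whole proof of
Theorems~\ref{thm:main} and~\ref{thm:detailed}. Section~\ref{sec:efficient}
contains the further improvement. Apart from routine inequalities we quote two
classical facts, one due to Cram\'er and one to V.~A.~Markov. We use no lemma of
\cite{CDS20}, and we do not revisit the lower bounds proved there.

\subsection{Related work}

The closest work is \cite{CDS20} itself. From it we take the plan of reading
power sums of $w$ off the cumulants of the label, the appeal to Marcinkiewicz's
theorem, and the idea of comparing a truncated cumulant series with the moment
generating function. The qualitative phenomenon goes back to Marcinkiewicz
\cite{Mar39}, who studied when two linear forms in i.i.d.\ variables can have the
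same distribution. Bao, De, Nadimpalli, Servedio and White \cite{BDN+25} extend
sparsity testing to low-degree polynomials. They treat finitely supported $\bX$
and non-tolerant testing, so their results do not contain
Theorem~\ref{thm:main}. We know of no other proof of that theorem.

Several of our tools are borrowed. The formula we use to estimate cumulants is
due to Good \cite{Goo75,Goo77}. It is known that $k$ positive numbers are
determined, up to order, by any $k$ of their power sums with distinct positive
exponents; see Steinig \cite{Ste71}, who argues by counting sign changes, and
also \cite{MSW21}. Our Lemma~\ref{lem:key} is a stable version of this fact that
tolerates arbitrarily many further coordinates. Finally, other quantitative forms
of Marcinkiewicz's theorem are known, for example \cite{DGTT21}. That work bounds
the distance to a Gaussian in terms of zero-free regions, whereas we need to
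locate nonzero cumulants.

\section{Our techniques}

\subsection{From labels to power sums}

Cumulants add over independent summands, so the $\ell$-th cumulant of the label
is $\kappa_\ell(\noise)+\kappa_\ell(\bX)\sum_i w_i^\ell$. It therefore reveals
$\sum_i w_i^\ell$ whenever $\kappa_\ell(\bX)\ne0$. In \cite{CDS20} the cumulant
is computed from empirical moments, and the errors are tracked through Bell
polynomials. Good's formula writes it as a single expectation, and Chebyshev's
inequality then does the rest.

\subsection{From power sums to coordinates: counting sign changes}

The algorithm of \cite{CDS20} estimates the largest $|w_i|$, subtracts its
contribution, and repeats. Every round requires the earlier ones to be
exponentially more accurate, which produces a tower.

We instead take \emph{any} vector whose power sums match the estimates, and show
that it has roughly the right $k$ largest entries. Suppose two sorted vectors $u$
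and $v$ differ in one of their first $k$ entries. Among those entries the sign of
$u_i-v_i$ changes fewer than $k$ times. With $k$ exponents available we can build
a polynomial that follows these signs, and it exposes a difference in one of the
power sums. There is no induction over coordinates and only one accuracy
parameter.

\subsection{Nonzero cumulants: staying on the real line}

For bounded $\bX$ we need to know how soon the next nonzero cumulant appears.
The argument in \cite{CDS20} locates a complex zero of the moment generating
function $M$, using Jensen's formula and Hadamard's factorization theorem, and
then applies the three-circle theorem. We use only that $M'/M$ is bounded on the
real line. A long run of tiny cumulants would make $M'/M$ behave like a
low-degree polynomial with a sizeable slope at the origin. Such a polynomial
cannot stay small on a long interval.

\subsection{Notation}

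Random variables are set in boldface, and a prime on one denotes an independent
copy. We write $m_\ell(\bZ)=\E[\bZ^\ell]$ and $\|\bZ\|_q=\E[|\bZ|^q]^{1/q}$. All
constants hidden in $O(\cdot)$ are absolute.

A \emph{profile} is a sequence $u_1\ge u_2\ge\cdots\ge0$ with finitely many
nonzero terms and $\sum_i u_i^2\le1$. Its power sums are
$p_\ell(u)=\sum_i u_i^\ell$. The \emph{profile of $w$} lists the numbers
$|w_i|/C$ in decreasing order, followed by zeros. It satisfies
\begin{equation}\label{eq:dist}
p_2(u)\ge C^{-4}
\qquad\text{and}\qquad
\dist(w,k\text{-sparse})^2=1-\frac{u_1^2+\cdots+u_k^2}{p_2(u)}.
\end{equation}

\section{Preliminaries: cumulants}\label{sec:prelim}

Let $\bZ$ be a real or complex random variable with finite moments of all orders.
Its \emph{cumulants} are defined by the identity of formal power series
\[
\exp\Big(\sum_{\ell\ge1}\kappa_\ell(\bZ)\frac{t^\ell}{\ell!}\Big)
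=\sum_{\ell\ge0}m_\ell(\bZ)\frac{t^\ell}{\ell!}.
\]
It is immediate that cumulants add over independent summands, and that
$\kappa_\ell(\alpha\bZ)=\alpha^\ell\kappa_\ell(\bZ)$ for every complex $\alpha$.
In particular $\kappa_\ell(\bX-\bX')$ is $2\kappa_\ell(\bX)$ for even $\ell$ and
$0$ for odd $\ell$. Also, if $u$ is the profile of $w$, then
\begin{equation}\label{eq:label}
\kappa_\ell(\by)=\kappa_\ell(\noise)+C^\ell\kappa_\ell(\bX)\,p_\ell(u)
\qquad\text{for even }\ell.
\end{equation}

The two results that we quote are the following.

\begin{fact}[Cram\'er \cite{Cra36}]\label{fact:cramer}
If the sum of two independent nonconstant real random variables is Gaussian, then
both are Gaussian.
\end{fact}

\begin{fact}[V.~A.~Markov's coefficient inequality \cite{Mar16,Nat64}]
\label{fact:markov}
If a real polynomial $P$ has degree at most $\ell$ and $|P|\le A$ on $[-T,T]$,
then $|P^{(j)}(0)|\le A(\ell/T)^j$ for all $j\ge0$.
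\end{fact}

We need Marcinkiewicz's theorem \cite{Mar39} only for even cumulants. The
standard argument (see \cite{Luk70}) is brief in this case, so we include it.

\begin{lemma}\label{lem:marc}
If $\bX$ is non-Gaussian, with variance $1$ and finite moments of all orders,
then $\kappa_\ell(\bX)\ne0$ for infinitely many even $\ell$.
\end{lemma}

\begin{proof}
Otherwise the cumulant series of $\bxi=\bX-\bX'$ is an even polynomial $K$, of
degree $d\ge2$ and with leading coefficient $\alpha\neq0$. The moment series of
$\bxi$ is then the Taylor series of $e^{K}$, which converges everywhere. Hence
$\E[\cosh(t\bxi)]<\infty$ for all real $t$, and $\E[e^{z\bxi}]=e^{K(z)}$ for all
complex $z$. Since $|\E[e^{z\bxi}]|\le\E[e^{(\mathrm{Re}\,z)\bxi}]$, we have
$\mathrm{Re}\,K(re^{\ii\theta})\le K(r\cos\theta)$. Dividing by $r^d$ and letting
$r\to\infty$ gives
\[
\alpha\cos(d\theta)\le\alpha\cos^d\theta\qquad\text{for all }\theta.
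\]
Taking $\theta=\pi/d$ shows that $\alpha>0$. Taking $\theta=2\pi/d$ then shows
that $d=2$. So $\bxi$ is Gaussian, and by Fact~\ref{fact:cramer} so is $\bX$, a
contradiction.
\end{proof}

\section{Estimating power sums of the weight vector}\label{sec:estimate}

This section proves the following estimate.

\begin{lemma}\label{lem:estimate}
Let $2\le\ell\le L$ be integers with $\ell$ even and
$|\kappa_\ell(\bX)|\ge\tau>0$, and put $\mu=m_{2L}(\bX)+m_{2L}(\noise)$. For the
profile $u$ of $w$, the power sum $p_\ell(u)$ can be estimated to within
$\pm\gamma$, with failure probability at most $\rho$, from
$L\lceil(5L^2C)^{2L}\mu/(\rho\gamma^2\tau^2)\rceil$ labels.
\end{lemma}

\begin{proof}
By \eqref{eq:label} it suffices to estimate $\kappa_\ell(\by)$ to within
$\pm\gamma\tau$. Take independent labels $\by_1,\dots,\by_\ell$, let
$\omega=e^{2\pi\ii/\ell}$, and put $\bZ=\sum_{a=1}^\ell\omega^a\by_a$. Then
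$\kappa_r(\bZ)=\kappa_r(\by)\sum_a\omega^{ar}$, which is $0$ for $r<\ell$ and
$\ell\kappa_\ell(\by)$ for $r=\ell$. Exponentiating the cumulant series gives
Good's formula
\begin{equation}\label{eq:good}
\kappa_\ell(\by)=\frac1\ell\,\E[\bZ^\ell].
\end{equation}
We average $\mathrm{Re}(\bZ^\ell)/\ell$ over independent groups of $\ell$ labels.
By Chebyshev's inequality it remains to show that
$\E[|\bZ|^{2\ell}]\le(5L^2C)^{2L}\mu$.

Since $\sum_a\omega^a=0$, the value of $\bZ$ is unchanged if $\bx$ is replaced by
$\bar\bx=\bx-\E[\bx]$. Expand $\E[(w\cdot\bar\bx)^{2L}]$, and group the terms by
the partition of the $2L$ factors into blocks with equal indices. A partition
with a singleton block contributes $0$. One with block sizes
$b_1,\dots,b_r\ge2$ contributes at most
\[
\prod_{h=1}^r\Big(\sum_i|w_i|^{b_h}\Big)\E[|\bar\bx_1|^{b_h}]
\le C^{2L}\|\bar\bx_1\|_{2L}^{2L}.
\]
There are at most $(2L)^{2L}$ partitions, and
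$\|\bar\bx_1\|_{2L}\le2\|\bX\|_{2L}$. Therefore
\begin{equation}\label{eq:moment}
\|w\cdot\bar\bx\|_{2L}\le4LC\|\bX\|_{2L}.
\end{equation}
By the triangle inequality,
$\|\bZ\|_{2\ell}\le\ell(4LC\|\bX\|_{2L}+\|\noise\|_{2L})\le5L^2C\mu^{1/(2L)}$.
The last expression is at least $1$, so its $2L$-th power bounds
$\E[|\bZ|^{2\ell}]$.
\end{proof}

\section{The testing algorithm: Proof of Theorem~\ref{thm:main}}
\label{sec:algorithm}

We now state the main result in full.

\begin{theorem}[Main result, explicit form]\label{thm:detailed}
Let $\bX,\noise,k,C,c,s$ be as in Theorem~\ref{thm:main}, and put
\[
\delta=\frac{s^2-c^2}{24kC^4}.
\]
Let $\ell_1>\cdots>\ell_k\ge\delta^{-3}$ be any even integers with
$\kappa_{\ell_i}(\bX)\ne0$; these exist by Lemma~\ref{lem:marc}. Let $L\ge\ell_1$
be an integer, and let $0<\tau\le1$ be a lower bound on all the
$|\kappa_{\ell_i}(\bX)|$. There is an algorithm that uses
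\[
m=L^{O(L)}\cdot\frac{m_{2L}(\bX)+m_{2L}(\noise)}{\tau^2}
\]
labels and, with probability at least $9/10$, outputs a number $D$ with
\[
\big|D-\dist(w,k\text{-sparse})^2\big|<\frac{s^2-c^2}{2}.
\]
If moreover $|\bX|\le B$, then the orders can be chosen so that one may take
$L=\lceil45B^2\rceil^k\lceil\delta^{-3}\rceil$ and $\tau=e^{-L}$. In that case
$m=L^{O(L)}(1+m_{2L}(\noise))$.
\end{theorem}

Theorem~\ref{thm:main} follows. The tester accepts exactly when
$D<(s^2+c^2)/2$. With $c=0$ and $s=\eps$, the number $\sqrt{\max(D,0)}$ is within
$\eps$ of the distance.

The explicit bound of \cite{CDS20} follows as well. That bound is
\[
\poly\big(\ell_1!,\ m_{2\ell_1}(\bX)+m_{2\ell_1}(\noise),\
\delta_1^{-\ell_1},\ 1/\tau,\ C^{\ell_1}\big),
\]
for even orders $\ell_i\ge100/\delta_i^3$ with nonzero cumulants, where
$\delta_k=\delta$ and
$\delta_i=(\delta_{i+1}/5\ell_{i+1})^{\ell_{i+1}}/(2k)$. Such orders are
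admissible above, and for $L=\ell_1$ we have $L^L\le(\ell_1!)^2$. For bounded
$\bX$ our $L$ is exponential in $k$, where their $\ell_1$ is a tower. Both bounds
contain a high moment of the noise, which Section~\ref{sec:efficient} removes.

\medskip
Write $\mathcal{L}=\{\ell_1,\dots,\ell_k\}$ and $\gamma=\delta^{2L}/5$, and let
$u$ be the profile of $w$. The algorithm is as follows.
\begin{enumerate}
\item For each $\ell\in\mathcal{L}\cup\{2\}$, use Lemma~\ref{lem:estimate} to get
an estimate $\widehat p_\ell$ of $p_\ell(u)$ to within $\pm\gamma$, with failure
probability at most $1/(10(k+1))$.
\item Among the finitely many profiles whose entries are multiples of $\gamma/L$,
find a profile $v$ with $|p_\ell(v)-\widehat p_\ell|\le4\gamma$ for all
$\ell\in\mathcal{L}$. (If there is none, answer arbitrarily.)
\item Output $D=1-(v_1^2+\cdots+v_k^2)/\widehat p_2$.
\end{enumerate}

Its analysis rests on one lemma, which we prove in Section~\ref{sec:key}.

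\begin{lemma}[Any $k$ high power sums determine the top $k$ entries]
\label{lem:key}
Let $0<\delta\le1/(24k)$, and let $\mathcal{L}$ be a set of $k$ integers in
$[\delta^{-3},L]$. If two profiles satisfy
$|p_\ell(u)-p_\ell(v)|\le\delta^{2L}$ for all $\ell\in\mathcal{L}$, then
$|u_j-v_j|\le3\delta$ for all $j\le k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:detailed}]
Each of $k$, $C$ and $1/\delta$ is at most $L$, and $\kappa_2(\bX)=1\ge\tau$. So
Step~1 uses the stated number of labels. With probability at least $9/10$ all of
its estimates are accurate, and we assume that they are.

Round the entries of $u$ down to multiples of $\gamma/L$. For
$\ell\in\mathcal{L}$ this changes $p_\ell(u)$ by at most
$(\gamma/L)\sum_i\ell u_i^{\ell-1}\le\gamma$. Hence Step~2 finds some $v$. This
$v$ satisfies $|p_\ell(u)-p_\ell(v)|\le5\gamma=\delta^{2L}$ on $\mathcal{L}$, so
Lemma~\ref{lem:key} gives $\sum_{j\le k}|u_j^2-v_j^2|\le6k\delta$. Using
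\eqref{eq:dist} and $\gamma\le\delta\le C^{-4}/24$, we obtain
\[
\big|D-\dist(w,k\text{-sparse})^2\big|
\le\frac{6k\delta+\gamma}{C^{-4}-\gamma}
\le\frac{7}{23}(s^2-c^2).
\]
If $|\bX|\le B$, apply Theorem~\ref{thm:gap} below $k$ times in succession,
starting from $\ell=\lceil\delta^{-3}\rceil$. This gives $k$ admissible orders,
all at most $L$, whose cumulants have absolute value at least $e^{-L}$. Finally,
$m_{2L}(\bX)\le B^{2L}\le L^L$.
\end{proof}

\begin{remark}[Running time]
Step~2 is a knapsack problem in $k+1$ dimensions. A candidate $v$ has at most
$(L/\gamma)^2$ nonzero entries, so rounding each $v_i^\ell$ to a multiple of
$\gamma^3/L^2$ moves $p_\ell(v)$ by at most $\gamma$. Dynamic programming over
$p_2(v)$ and the $k$ rounded sums finds a candidate whose rounded sums are within
$3\gamma$ of the estimates, in time $(L/\gamma)^{O(k)}=\delta^{-O(kL)}$. For the
parameters of \cite{CDS20} we have $\delta_1\le\delta^k$, so this time is
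polynomial in their sample bound.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

We begin with a consequence of Descartes' rule of signs.

\begin{claim}\label{clm:descartes}
Let $Q$ be a product of $d<k$ factors of the form $r-t$ with $r>0$. There is a
polynomial $H$ with nonnegative coefficients and $H(1)=1$ such that $QH$ is a
linear combination of the monomials $t^{\ell-1}$, $\ell\in\mathcal{L}$. All
exponents in $H$ lie in $[\delta^{-3}-1,L]$.
\end{claim}

\begin{proof}
Choose $d+1$ of the monomials. Divisibility by $Q$ imposes $d$ homogeneous linear
conditions, so some nonzero combination of them has the form $QH$. Its
coefficients change sign at most $d$ times. Multiplying a nonzero polynomial by
$r-t$ adds at least one sign change.\footnote{This is the usual step in the proof
of Descartes' rule \cite[Part V]{PS76}. Rescale $t$ so that $r=1$. The
coefficients $f_i$ of a polynomial $f$ are the partial sums of those of $(1-t)f$.
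If $f_{i_0},\dots,f_{i_q}$ alternate in sign, cut the coefficient list of
$(1-t)f$ after positions $i_0,\dots,i_q$. The $q+2$ blocks have sums
$f_{i_0},\,f_{i_1}-f_{i_0},\dots,\,-f_{i_q}$, which alternate in sign.}
So the coefficients of $H$ do not change sign, and we may scale $H$ so that
$H(1)=1$. The range of exponents follows from $Q(0)\ne0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Suppose the conclusion fails. By symmetry, we may assume that
$u_j>v_j+3\delta$ for some $j\le k$. Let $I_i$ be the interval between $u_i$ and
$v_i$, and let $\sigma_i$ be $+1$ if $u_i\ge v_i$ and $-1$ otherwise. Both
endpoints of $I_i$ are nonincreasing in $i$.

If $\sigma_h\ne\sigma_{h+1}$, then the point $r_h=\min(u_h,v_h)$ is at least
$\max(u_{h+1},v_{h+1})$. So $I_1,\dots,I_h$ lie weakly to its right and all later
intervals lie weakly to its left. Define
\[
Q(t)=\prod_{h<j:\ \sigma_h\ne\sigma_{h+1}}(r_h-t).
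\]
All its roots lie in $[u_j,1]$, so $0\le Q\le1$ on $[0,u_j]$. For $i\le j$, the
polynomial $Q$ has on $I_i$ one nonpositive factor for each sign change in
$\sigma_i,\dots,\sigma_j$, and its other factors are nonnegative. Since
$\sigma_j=1$, this means that $\sigma_iQ\ge0$ on $I_i$.

Take $H$ from Claim~\ref{clm:descartes} and write
$QH=\sum_{\ell\in\mathcal{L}}c_\ell t^{\ell-1}$. Then
$\sum_\ell|c_\ell|\le2^{k-1}$, and so
\begin{equation}\label{eq:upper}
\sum_i\int_{v_i}^{u_i}Q(t)H(t)\,dt
=\sum_{\ell\in\mathcal{L}}c_\ell\,\frac{p_\ell(u)-p_\ell(v)}{\ell}
\le2^{k-1}\delta^{2L}.
\end{equation}
We now bound the left side from below. Put $a=v_j+\delta\in[\delta,1]$, and note
that $H$ is increasing on $[0,1]$.
\begin{itemize}
\item The terms with $i<j$ are nonnegative, by the choice of $Q$.

\item The term $i=j$ is at least $\delta^kH(a)$. Indeed, the integrand is
nonnegative on $I_j$, and on $[a,a+\delta]\subset I_j$ every factor of $Q$ is at
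least $\delta$.

\item A term with $i>j$ is at least $-v_iH(v_i)$, since $0\le Q\le1$ on
$[0,u_j]$. Here $v_i\le a-\delta\le(1-\delta)a$. Comparing monomial by monomial,
\[
v_iH(v_i)\le v_i^2\,(1-\delta)^{\delta^{-3}-2}\,\frac{H(a)}{a}
\le v_i^2\,\delta^{k+1}H(a).
\]
The last step uses $a\ge\delta$ and
$(1-\delta)^{\delta^{-3}-2}\le e^{-1/(2\delta^2)}\le\delta^{k+2}$, which holds
because $(k+2)\ln(1/\delta)\le3k/\delta\le1/(8\delta^2)$. As
$\sum_iv_i^2\le1$, these terms total at least $-\delta^{k+1}H(a)$.
\end{itemize}
Since $H(a)\ge a^L\ge\delta^L$, the left side of \eqref{eq:upper} is at least
$\delta^{k+L}/2$. Thus $\delta^{L-k}\ge2^{-k}$, which is impossible because
$L>2k$ and $\delta<1/2$.
\end{proof}

\section{Gaps between nonzero cumulants}\label{sec:gap}

It remains to make Lemma~\ref{lem:marc} effective for bounded variables. In the
corresponding theorem of \cite{CDS20}, the role of $45B^2\ell$ below is played by
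a quantity exponential in $\ell$.

\begin{theorem}\label{thm:gap}
Let $\bX$ have variance $1$ and satisfy $|\bX|\le B$. For every integer
$\ell\ge2$ there is an even $r\in(\ell,45B^2\ell]$ with
$|\kappa_r(\bX)|\ge e^{-45B^2\ell}$.
\end{theorem}

This is the case $\bU=\bW$ of the next lemma. The extra generality does not
change the proof and will be used in Section~\ref{sec:efficient}.

\begin{lemma}\label{lem:gap}
Let $a,b\ge1$, and let $\bU,\bW$ be jointly distributed real random variables
with $|\bU|\le a$, $|\bW|\le b$ and $\E[\bW]=0$. Near $t=0$ write
\[
g(t)=\frac{\E[\bU e^{t\bW}]}{\E[e^{t\bW}]}=\sum_{j\ge0}g_j\frac{t^j}{j!},
\]
and suppose that $g_1\ge1$. Then for every integer $\ell\ge2$ there is a $j$ with
$\ell\le j<11ab\ell$ and $|g_j|\ge e^{-5ab\ell}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Note that $B\ge1$. Take $\bU=\bW=\bX-\bX'$ and $a=b=2B$. Then $g$ is the
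derivative of the cumulant series of $\bX-\bX'$, so
$g_j=\kappa_{j+1}(\bX-\bX')$ and $g_1=2$. For the $j$ given by
Lemma~\ref{lem:gap}, the order $r=j+1$ is even, lies in $(\ell,45B^2\ell]$, and
satisfies $|\kappa_r(\bX)|\ge e^{-20B^2\ell}/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Put $N(t)=\E[\bU e^{t\bW}]$ and $M(t)=\E[e^{t\bW}]$. For real $t$ we have
$|N(t)|\le aM(t)$, and $M(t)\ge1$ by convexity. For a power series
$F=\sum_iF_it^i$ write $F^*(r)=\sum_i|F_i|r^i$. Then $M^*(r)\le e^{br}$ and
$N^*(r)\le ae^{br}$. Let
\[
P(t)=\sum_{j<\ell}g_j\frac{t^j}{j!},\qquad G=N-PM,\qquad T=2a\ell.
\]
Choose $t_0\in[-T,T]$ to maximize $|P|$, and put $A=|P(t_0)|$. By
Fact~\ref{fact:markov}, $|g_j|\le A(\ell/T)^j$ for $j<\ell$. The case $j=1$ gives
$A\ge2a$, and summing over $j$ gives $P^*(2T)\le Ae^{2\ell}$. The first of these
bounds yields
\[
|G(t_0)|\ge(A-a)M(t_0)\ge A/2.
\]

Now split the Taylor series of $G(t_0)$, which converges, at degree
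$J=11ab\ell$. The terms of degree at least $J$ contribute at most
\[
2^{-J}G^*(2T)\le2^{-J}(a+Ae^{2\ell})e^{2bT}
\le2A\,(e^6/2^{11})^{ab\ell}\le A/4.
\]
As formal series, $G=(g-P)M$. So the terms of degree less than $J$ involve only
the $g_j$ with $\ell\le j<J$. If $\zeta$ is the largest of these $|g_j|$, those
terms contribute at most $\zeta e^TM^*(T)\le\zeta e^{4ab\ell}$. Hence
$\zeta e^{4ab\ell}\ge A/4\ge1/2$, and $\zeta\ge e^{-5ab\ell}$.
\end{proof}

This completes the proof of Theorems~\ref{thm:main} and~\ref{thm:detailed}.

\section{A more efficient tester for bounded distributions}\label{sec:efficient}

Two small changes give a much better bound when $\bX$ is bounded. We find all $k$
cumulants with one application of Lemma~\ref{lem:gap}, and we estimate them with
a bounded statistic.

\begin{theorem}\label{thm:efficient}
In the setting of Theorem~\ref{thm:detailed}, suppose that $|\bX|\le B$. Put
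$\lambda=\lceil\delta^{-3}\rceil$ and $L=\lceil88B^2k\lambda\rceil$. Then the
same guarantee on $D$ can be achieved with $(L(1+\Var[\noise]))^{O(L^2)}$ labels.
\end{theorem}

With the other parameters fixed, this is $\exp(\poly(k))$. In particular, a bound
far below a tower holds for every noise distribution, however fast its moments
grow. The theorem follows by running the algorithm of
Section~\ref{sec:algorithm} with the orders from Claim~\ref{clm:many}, and with
the estimator from Claim~\ref{clm:bounded} in Step~1.

\begin{claim}\label{clm:many}
At least $k$ even orders $r\in(\lambda,L]$ satisfy $|\kappa_r(\bX)|\ge e^{-L}$.
\end{claim}

\begin{proof}
Suppose the set $\mathcal{R}$ of such orders has size $d<k$. We cancel these
orders by combining dilations, as in Richardson extrapolation. Let $q=1-1/(4k)$
and
\[
R(z)=\prod_{r\in\mathcal{R}}(z-q^{r-1})=\sum_{i=0}^dc_iz^i.
\]
Since $\lambda\ge16k^2$, each root is at most $e^{-\lambda/(4k)}\le1/(4k)$. Hence
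$\sum_i|c_i|\le2$ and $R(q)\ge(1-1/(2k))^k\ge1/2$. Also $|R|\le1$ on $[0,1]$.

Take independent copies $\bxi_0,\dots,\bxi_d$ of $\bX-\bX'$, and apply
Lemma~\ref{lem:gap} with
\[
\bU=\sum_ic_i\bxi_i,\qquad\bW=\sum_iq^i\bxi_i,\qquad
a=4B,\qquad b=2kB,\qquad\ell=\lambda.
\]
By independence $g(t)=\sum_ic_iK'(q^it)$, where $K$ is the cumulant series of
$\bX-\bX'$. So $g_j=R(q^j)\,\kappa_{j+1}(\bX-\bX')$, and $g_1=2R(q)\ge1$. The
lemma gives an order $r=j+1\in(\lambda,L]$ with $|g_j|\ge e^{-40B^2k\lambda}$.
This $r$ is even and $|\kappa_r(\bX)|\ge|g_j|/2\ge e^{-L}$, so $r\in\mathcal{R}$.
But then $R(q^j)=0$ and $g_j=0$, a contradiction.
\end{proof}

\begin{claim}\label{clm:bounded}
Let $\ell\le L$ be even with $|\kappa_\ell(\bX)|\ge e^{-L}$. Then $p_\ell(u)$ can
be estimated to within $\pm\gamma=\pm\delta^{2L}/5$, with failure probability at
most $1/(10(k+1))$, from $(L(1+\Var[\noise]))^{O(L^2)}$ labels.
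\end{claim}

\begin{proof}
The difference of two labels is $\bY=\bS+(\noise-\noise')$, where
$\bS=w\cdot(\bx-\bx')$. Since
$\kappa_\ell(\bS)=2C^\ell\kappa_\ell(\bX)p_\ell(u)$, it suffices to estimate
$\kappa_\ell(\bS)$ to within $\beta=\gamma e^{-L}=L^{-O(L)}$. Take independent
copies $(\bS_a,\bY_a)$ for $1\le a\le\ell$. With $\omega=e^{2\pi\ii/\ell}$ and
$h>0$, put
\[
\Phi=\frac1\ell\Big(\sum_{a=1}^\ell\omega^a\,\frac{\sin(h\bS_a)}{h}\Big)^\ell.
\]
Formula \eqref{eq:good} holds for $\bS$ by the same proof. Using
$|\sin z|\le|z|$ and $|\sin z-z|\le z^2$ for real $z$, and then
\eqref{eq:moment}, we get
\[
|\E[\Phi]-\kappa_\ell(\bS)|
\le h\,\E\Big[\Big(\sum_a|\bS_a|\Big)^{\ell+1}\Big]
\le h\,(8L^2CB)^{L+1}.
\]
Choose $h=L^{-O(L)}/(1+\Var[\noise])$ so that this is at most $\beta/2$ and
$\ell^2h^2\Var[\noise]\le1/2$. The characteristic function $\varphi$ of
$\noise-\noise'$ then satisfies $\varphi(t)\ge1-t^2\Var[\noise]\ge1/2$ for
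$|t|\le\ell h$.

We finish by ordinary Fourier deconvolution. Expand $\Phi$ as a linear
combination of products $\prod_ae^{\ii h\nu_a\bS_a}$ with integers
$|\nu_a|\le\ell$. The absolute values of the coefficients sum to at most
$(\ell/h)^\ell$. Replacing each factor by
$e^{\ii h\nu_a\bY_a}/\varphi(h\nu_a)$ preserves the expectation. It yields a
function of the labels alone, of absolute value at most $(2\ell/h)^\ell$. By
Chebyshev's inequality, the average of its real part over
$O(k(2\ell/h)^{2\ell}/\beta^2)$ independent groups is within $\beta/2$ of its
mean with the required probability.
\end{proof}

\end{document}
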